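\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{microtype}
\usepackage{url,hyperref}
\usepackage{indentfirst}
\hypersetup{colorlinks, linkcolor={red}, citecolor={blue}, urlcolor={black}}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand\hex[2]{%
\begin{scope}[shift={(#1:1)}]
\foreach \ang in {60,180,300}
  {\fill[black!15] (0,0)--({\ang-30}:1)--({\ang+30}:1)--cycle;}
\foreach \ang/\lab in {#2}
  {\draw (0,0)--({\ang-30}:1)--({\ang+30}:1)--cycle;
   \node at (\ang:0.58) {\footnotesize\lab};}
\end{scope}}

\title{Lozenge tilings of a triangular region via three particles on a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Yan's product formula for the number of lozenge tilings of the triangular region $\mathcal{T}_n$ of Ciucu and Krattenthaler. The bipartite adjacency matrix of the dual graph of $\mathcal{T}_n$ turns out to be one of the $3n+3$ blocks of the operator that moves three particles around a cycle of length $3n+3$. This operator is normal, which forces all its blocks to have the same non-zero singular values. The formula can then be read off from the eigenvalues of a cyclic shift.
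\end{abstract}

\section{Introduction}\label{sec:intro}
Tiling enumeration asks in how many ways a region can be cut into pieces of prescribed shapes; see Propp~\cite{Propp} for a survey. Two classical answers take the form of products. Kasteleyn~\cite{K} and Temperley and Fisher~\cite{TF} expressed the number of domino tilings of a rectangle as a product of trigonometric factors. On the triangular grid, the role of the domino is played by the lozenge, the union of two unit triangles with a common side. Here, MacMahon's product of rational numbers~\cite{M} for boxed plane partitions also counts the tilings of a centrally symmetric hexagon~\cite{DT}.

This paper concerns a lozenge tiling problem whose answer is of the trigonometric kind. Let $\mathcal{T}_n$ be the union of a triangular array of cells of the regular hexagonal grid, with rows of $1,2,\ldots,n$ hexagons, each hexagon being divided into six unit triangles (see Figure~\ref{fig:labels}). Its dual graph $\mathcal{G}_n$ has these triangles as vertices, two of them being adjacent when they share a side. A lozenge tiling of $\mathcal{T}_n$ is thus the same thing as a perfect matching of $\mathcal{G}_n$, and we write $T_n$ for the number of either.

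\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.3]
\hex{90}{0/236,60/235,120/245,180/145,240/146,300/136}
\hex{210}{0/047,60/046,120/056,180/568,240/578,300/478}
\hex{330}{0/128,60/127,120/137,180/037,240/038,300/028}
\end{tikzpicture}
\caption{The region $\mathcal{T}_2$, labelled as in Claim~\ref{claim:particles}. The shaded and unshaded triangles carry the $3$-element subsets of $\mathbb{Z}_9$ with sum $1$ and sum $2$, respectively. Passing from a shaded triangle to a neighbour increases one element by $1$.}\label{fig:labels}
\end{figure}

The sequence $T_n$ begins $2,9,104,3100,240426$. In 2002, Ciucu and Krattenthaler~\cite[Problem 1.5]{CK} asked for a formula, and the question reappears in Lai's list~\cite[Problem 24]{L}. It was answered in 2026 by Yan~\cite{Y}, who also reports that in unpublished correspondence from 2024, Elkies found an equivalent formula and Kuperberg gave a proof very similar to Yan's.

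\begin{theorem}[{\cite[Theorem 1.1]{Y}}]\label{thm:main}
Let $n\geq1$ and $\zeta=e^{2\pi i/(3n+3)}$. The lozenge tilings of $\mathcal{T}_n$, or equivalently the perfect matchings of $\mathcal{G}_n$, are counted by
\[T_n=\prod_{\substack{1\leq a<b\leq 3n+2\\(a,b)\neq(n+1,2n+2)}}\left|1+\zeta^a+\zeta^b\right|^{1/3}.\]
\end{theorem}

Following Kenyon, Propp, and Wilson~\cite[Section 6.9]{KPW}, Yan diagonalises the bipartite adjacency matrix of $\mathcal{G}_n$ using signed sums of six exponentials. Rozhkov and Nori~\cite{RN} had used such sums to find the spectrum of the same graph, viewed as a piece of graphene. Most of the work in~\cite{Y} goes into turning these sums into bases. One checks that they vanish on the boundary, finds those that become zero or proportional on $\mathcal{G}_n$, counts the remaining classes, and computes all inner products by unfolding the triangle onto a torus.

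We prove Theorem~\ref{thm:main} without any of these four steps. We recognise the matrix as one block of an operator on $\bigwedge^3\mathbb{C}^{3n+3}$ that comes with an orthonormal eigenbasis, and recover the determinant of the block from normality alone. In coordinates, the eigenvectors of this operator are again signed sums of six exponentials. The saving is that we never have to restrict them to $\mathcal{G}_n$.

The operator and its spectrum are well known. It is the third additive compound~\cite{F} of the cyclic shift, and it describes multiplication by the hyperplane class in the quantum cohomology of a Grassmannian; see Postnikov~\cite{Pos}, Korff and Stroppel~\cite{KS}, and Golyshev and Manivel~\cite{GM}. The associated graph of particle configurations is studied by Guilhot, Lecouvey, and Tarrago~\cite{GLT}. Our contribution is to apply this operator to $T_n$, through Lemma~\ref{lemma:blocks} and Claim~\ref{claim:particles}. The proof assumes only Euler's formula and standard linear algebra.

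\section{Main Result}
We first outline the argument and prove the two elementary lemmas that it uses.

\subsection{Proof sketch}\label{sec:sketch}
As in~\cite{Y}, we start by writing $T_n$ as a determinant. The graph $\mathcal{G}_n$ is bipartite, with one class for each orientation of a triangle. Tiling every hexagon separately shows that $T_n>0$, so the classes have equal size and the bipartite adjacency matrix $M_n$ is square. The following is a special case of Kasteleyn's theorem (see~\cite{Ken}), and we include the usual proof.

\begin{lemma}\label{lemma:det}
We have $|\det(M_n)|=T_n$. In particular, $M_n$ is invertible.
\end{lemma}
\begin{proof}
Each perfect matching contributes $\pm1$ to $\det(M_n)$, and we must show that the signs agree. The symmetric difference of two perfect matchings consists of disjoint cycles, and a cycle of length $2\ell$ contributes $(-1)^{\ell-1}$ to the ratio of their signs. Suppose that such a cycle has $p$ vertices, $q$ edges, and $r$ faces in its interior. As $\mathcal{T}_n$ has no holes, these faces are hexagons, so $6r=2q+2\ell$. Euler's formula $p-q+r=1$ then gives $\ell=2r+1-p$. The interior vertices are matched among themselves, so $p$ is even and $\ell$ is odd.
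\end{proof}

Now place three particles on distinct sites of a cycle of length $N=3n+3$, and let a move advance one of them by one step to an empty site. Each move increases the sum of the positions by $1$ modulo $N$, so the configurations fall into $N$ cyclically ordered layers. We will see that $\mathcal{G}_n$ is the graph of moves from layer $1$ to layer $2$. We will also see that the matrix of all moves is normal, and that its eigenvalues are the sums of three distinct $N$-th roots of unity.

It remains to pass from the whole matrix to one block. The layers have different sizes ($4,3,3,4,3,3$ when $n=1$), so we use singular values. For a linear map $L$ between finite-dimensional complex inner product spaces, let $\Delta(L)$ be the product of its non-zero singular values, with multiplicity. Thus, $\Delta(L)^2$ is the product of the non-zero eigenvalues of $L^*L$, and also of $LL^*$. If $L$ is invertible, then $\Delta(L)=|\det(L)|$, computed in orthonormal bases. If $L$ is normal, then $\Delta(L)$ is the product of the moduli of its non-zero eigenvalues.

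\begin{lemma}\label{lemma:blocks}
Let $A$ be a normal operator on a finite-dimensional orthogonal direct sum $\bigoplus_{s\in\mathbb{Z}_N}E_s$. If $A$ restricts to a map $A_s:E_s\to E_{s+1}$ for every $s\in\mathbb{Z}_N$, then $\Delta(A)=\Delta(A_1)^N$.
\end{lemma}
\begin{proof}
On $E_s$, the operator $A^*A$ acts as $A_s^*A_s$, so $\Delta(A)=\prod_s\Delta(A_s)$. On the same space, $AA^*$ acts as $A_{s-1}A_{s-1}^*$. Normality gives $A_s^*A_s=A_{s-1}A_{s-1}^*$, and hence $\Delta(A_s)=\Delta(A_{s-1})$ for every $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}] \mbox{}

\medskip

\textbf{I. From triangles to particles}

Let $N=3n+3$, let $X$ be the set of $3$-element subsets of $\mathbb{Z}_N$, and let $X_s$ consist of those with sum $s\in\mathbb{Z}_N$. There is a \emph{move} $S\to S'$ if $S'$ arises from $S$ by replacing some $x\in S$ with $x+1\notin S$.

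A \emph{lift} of $S\in X$ is a triple of integers $x<y<z<x+N$ whose residues form $S$. In other words, it consists of three consecutive terms in the increasing list of all integers with residue in $S$. Each lift $(x,y,z)$ is followed in this list by the lift $(y,z,x+N)$, whose sum is larger by $N$.

\begin{claim}\label{claim:particles}
The graph $\mathcal{G}_n$ is isomorphic to the bipartite graph of moves from $X_1$ to $X_2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:particles}]
We show that the three gaps between the particles are the coordinates of the centroid of a triangle. For $s=1,2$, let
\[\Gamma_s=\{(u,v,w)\in\mathbb{Z}_{>0}^3:u+v+w=N,\ v-u\equiv s\ (\mathrm{mod}\ 3)\}.\]
Let $D=\{(-1,0,1),(1,-1,0),(0,1,-1)\}$, and let $H$ be the graph in which $g\in\Gamma_1$ is joined to $g'\in\Gamma_2$ when $g'-g\in D$. We identify both graphs in the claim with $H$.

For $s=1,2$, every $S\in X_s$ has exactly one lift with $x+y+z=s$. Its gaps
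\[(u,v,w)=(y-x,\;z-y,\;x+N-z)\]
satisfy $v-u=s-3y$, so they lie in $\Gamma_s$. Conversely, each element of $\Gamma_s$ determines an integer $y$ through this equation, and then $x=y-u$ and $z=y+v$. This gives a bijection $X_s\to\Gamma_s$. Increasing $x$, $y$, or $z$ by $1$ adds the corresponding element of $D$ to the gaps, and is a move exactly when the gaps stay positive. Hence the graph of moves from $X_1$ to $X_2$ is isomorphic to $H$.

Next, draw $\mathcal{T}_n$, suitably scaled, in the plane $u+v+w=N$, with its hexagons centred at the points
\[c=(3p+2,3q+2,3r+2),\qquad p,q,r\in\mathbb{Z}_{\geq0},\quad p+q+r=n-1.\]
The grid hexagons adjacent to the one at $c$ have centres $c\pm3d$ for $d\in D$, so its six triangles have centroids $c\pm d$. These are the sums of $(3p,3q,3r)$ and a permutation of $(1,2,3)$. The centroids in $\mathcal{T}_n$ are therefore exactly the triples of positive integers with sum $N$ and three different residues modulo $3$. Since $3\mid N$, two equal residues force all three to be equal, so these triples form $\Gamma_1\cup\Gamma_2$. Two triangles share a side exactly when their centroids are as close as those of consecutive triangles in a hexagon. This distance is $\sqrt2$, so the condition is that the centroids differ by $\pm d$ for some $d\in D$. As adding any $d\in D$ increases $v-u$ by $1$ modulo $3$, these pairs are the edges of $H$.
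\renewcommand{\qedsymbol}{$\boxdot$}
\end{proof}

\textbf{II. The operator of moves}

Let $(e_x)_{x\in\mathbb{Z}_N}$ be the standard basis of $\mathbb{C}^N$, and let $C$ be the cyclic shift $Ce_x=e_{x+1}$. Give $\bigwedge^3\mathbb{C}^N$ its usual inner product $\langle u_1\wedge u_2\wedge u_3,v_1\wedge v_2\wedge v_3\rangle=\det(\langle u_j,v_k\rangle)$. For any orthonormal basis of $\mathbb{C}^N$, the wedge products of three distinct basis vectors, one for each unordered triple, form an orthonormal basis of $\bigwedge^3\mathbb{C}^N$. Define an operator $A$ on this space by
\[A(v_1\wedge v_2\wedge v_3)=Cv_1\wedge v_2\wedge v_3+v_1\wedge Cv_2\wedge v_3+v_1\wedge v_2\wedge Cv_3.\]

The vectors $f_a=N^{-1/2}\sum_x\zeta^{-ax}e_x$, for $a\in\mathbb{Z}_N$, are orthonormal and satisfy $Cf_a=\zeta^af_a$. Hence the vectors $f_a\wedge f_b\wedge f_c$ form an orthonormal eigenbasis of $A$. That is, $A$ is normal, with eigenvalues
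\[\lambda_S=\zeta^a+\zeta^b+\zeta^c,\qquad S=\{a,b,c\}\in X.\]

A second orthonormal basis is given by the vectors $e_S=e_x\wedge e_y\wedge e_z$ for $S\in X$, where $(x,y,z)$ is a lift of $S$. The choice of lift does not matter, because a cyclic permutation of three factors is even. Then,
\[Ae_S=e_{x+1}\wedge e_y\wedge e_z+e_x\wedge e_{y+1}\wedge e_z+e_x\wedge e_y\wedge e_{z+1}=\sum_{S\to S'}e_{S'}.\]
Indeed, a term in which a particle steps onto an occupied site has a repeated factor and vanishes, while in every other term the indices form a lift of the new set. Consequently, $A$ maps $E_s=\operatorname{span}\{e_S:S\in X_s\}$ into $E_{s+1}$. By Claim~\ref{claim:particles}, the matrix of $A_1:E_1\to E_2$ is $M_n$, up to transposition and the order of the rows and columns.

\medskip

\textbf{III. Determinant calculation}

Let $\mu_S=|\lambda_S|$ if $\lambda_S\neq0$, and let $\mu_S=1$ otherwise. Lemma~\ref{lemma:det} gives $\Delta(A_1)=T_n$, so by Lemma~\ref{lemma:blocks},
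\[T_n^N=\Delta(A)=\prod_{S\in X}\mu_S.\]
Translating $S$ by $t\in\mathbb{Z}_N$ multiplies $\lambda_S$ by $\zeta^t$, and so does not change $\mu_S$. Since every $S$ has three elements,
\[T_n^{3N}=\prod_{t\in\mathbb{Z}_N}\prod_{S\ni t}\mu_S=\Bigg(\prod_{S\ni0}\mu_S\Bigg)^N=\Bigg(\prod_{1\leq a<b\leq N-1}\mu_{\{0,a,b\}}\Bigg)^N.\]
Finally, three points of the unit circle sum to zero exactly when they are equally spaced. Thus, in the last product, $\lambda_{\{0,a,b\}}=1+\zeta^a+\zeta^b$ vanishes exactly when $(a,b)=(n+1,2n+2)$. Taking $3N$-th roots proves the theorem.
\end{proof}

\section*{Acknowledgement}
The notation $\mathcal{T}_n$, $\mathcal{G}_n$, $M_n$ is taken from~\cite{Y}, and the lifts with sum $1$ or $2$ are Yan's vertex coordinates written in reverse order. We know of the work of Elkies and Kuperberg only through the account in~\cite{Y}.

\end{document}
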